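\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\PN}{\textsc{pebbling-number}}
\newcommand{\RPN}{\textsc{r-pebbling-number}}
\newcommand{\OPN}{\textsc{optimal-pebbling-number}}
\newcommand{\VC}{\textsc{vertex-cover}}
\newcommand{\ptc}{\Pi_2^{\mathrm{P}}}
\newcommand{\piopt}{\widehat{\pi}}

\begin{document}

\title{Short Proofs for the Complexity of Graph Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pebbling move exchanges two pebbles on a vertex of a graph $G$ for one
pebble on an adjacent vertex. The pebbling number $\pi(G)$ is the least
number of pebbles that can reach any target however they are placed, and the
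optimal pebbling number $\piopt(G)$ is the least number that can do so from
one well-chosen placement. Milans and Clark proved that deciding whether
$\pi(G)\le k$ is $\ptc$-complete.

We give a short proof of this theorem, which also shows that it holds for
graphs of bounded diameter. For a prescribed target, the reduction starts
from a problem about paths and matchings, subdivides some edges once, and adds
five vertices. We also derive their second result, the NP-completeness of
deciding whether $\piopt(G)\le k$, directly from vertex cover.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{distribution} $p$ on a graph $G$ puts a nonnegative integer number
$p(v)$ of pebbles on each vertex $v$, and its \emph{size} is
$|p|=\sum_v p(v)$. For adjacent vertices $u$ and $v$, the \emph{pebbling move}
$uv$ takes two pebbles off $u$ and puts one on $v$. A vertex is
\emph{reachable} if it holds a pebble after some sequence of moves, possibly
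the empty one. The subject entered the literature with a paper of Chung
\cite{C}; see \cite{HK} for a survey.

\begin{description}
\item[Notational Conventions] Graphs are finite, simple, and connected. The
number of vertices of $G$ is $n(G)$, and $d_G$ denotes distance in $G$. For a
vertex set $X$ we put $p(X)=\sum_{v\in X}p(v)$. A vertex is \emph{occupied} if
it holds a pebble and \emph{empty} otherwise. Integers in the input are
written in binary, but our reductions produce only polynomially bounded ones.
\end{description}

The \emph{$r$-pebbling number} $\pi(G,r)$ is the least $k$ for which all
distributions of size $k$ reach $r$, and the \emph{pebbling number} is
$\pi(G)=\max_r\pi(G,r)$. Extra pebbles never hurt, so $\pi(G,r)\le k$ exactly
when all distributions of size $k$ reach $r$. The \emph{optimal pebbling
number} $\piopt(G)$ is the least size of a distribution that reaches every
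vertex. Figure~\ref{fig:summary} names the three associated decision problems.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Name & Question & Complexity & Theorem\\
\hline\hline
\PN & Is $\pi(G)\le k$? & $\ptc$-complete, even for diameter $\le 8$ & \ref{thm:pn}\\
\hline
\RPN & Is $\pi(G,r)\le k$? & $\ptc$-complete, even for diameter $\le 5$ & \ref{thm:rpn}\\
\hline
\OPN & Is $\piopt(G)\le k$? & NP-complete & \ref{thm:opn}\\
\hline
\end{tabular}
\end{center}
\caption{The decision problems and the results proved here.\label{fig:summary}}
\end{figure}

The completeness of all three problems is due to Milans and Clark \cite{MC}.
Watson \cite{Wa} independently obtained several related hardness results. For
the two $\ptc$-complete problems, Milans and Clark simulate a Boolean circuit
and replace its edges by paths of logarithmic length. They then attach gadgets
of three kinds, estimate two thresholds for each kind, and prove that no
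pebbles flow back into the gadgets. Their graphs have logarithmic diameter.
We know of no later simplification of this argument.

Our proof replaces the long paths, gadgets, and estimates by one exact count.
Join a new vertex $c$ to all vertices of a graph, and subdivide some of the
original edges once. The largest distributions that fail to reach $c$ then
correspond to the \emph{matchings} among the subdivided edges. Thus the
quantifier over distributions becomes a quantifier over matchings, and
matchings easily encode truth assignments. Because of $c$, the diameter is
bounded. In particular, unless $\mathrm{P}=\mathrm{NP}$, the polynomial
algorithms for graphs of diameter two \cite{HHH} and for split graphs
\cite{AGH} do not extend to every fixed diameter.

Several ingredients are borrowed. Lemma~\ref{lem:certificate} goes back to
Moews \cite{M} and serves the same purpose in \cite{MC,Wa}. Paths that avoid
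forbidden pairs of vertices were studied by Gabow, Maheshwari, and Osterweil
\cite{GMO}, and encoding a formula by a chain of parallel routes is a standard
device (see, for example, \cite{EIS}). A count like that in
Lemma~\ref{lem:matching} is used for split graphs in \cite{AGH}. From
\cite{MC} we take the gluing of copies in Theorem~\ref{thm:pn}, and the use of
many pendant paths and summed weights in Section~3. Everything we need about
pebbling is proved below.

\begin{description}
\item[Overview] Section~2 contains three elementary lemmas on sequences of
moves. Section~3 treats the optimal pebbling number. Section~4, which does not
depend on Section~3, proves the main theorem on the pebbling number. Section~5
lists some remaining questions.
\end{description}

One example is worth keeping in mind. If the first vertex of a path holds two
pebbles and all its interior vertices are occupied, then moving along each
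edge in turn puts a pebble on the last vertex. We call this \emph{sliding}
along the path. In our main reduction, reaching the target comes down to a
single slide.

\section{Pebble Orderability and Reachability}

A sequence of moves can be exponentially long, so we first need a shorter
certificate of reachability. Regard a multiset $D$ of moves as a directed
multigraph. Following \cite{MC}, call
$p(v)+\mathrm{indeg}_D(v)-2\,\mathrm{outdeg}_D(v)$ the \emph{balance} of $v$.

\begin{lem}[Certificate Lemma]\label{lem:certificate}
A vertex $r$ is reachable under $p$ if and only if some multiset $D$ of at
most $|p|$ moves gives every vertex nonnegative balance and gives $r$ positive
balance.
\end{lem}

\begin{proof}
The moves of a sequence reaching $r$ form such a multiset, since each move
loses a pebble. Conversely, deleting a directed cycle from $D$ lowers no
balance, so we may assume that $D$ is acyclic. Process the vertices in
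topological order, making all the moves out of each. A vertex has received all
its pebbles when its turn comes, so its nonnegative balance makes these moves
legal. At the end $r$ is occupied.
\end{proof}

\begin{cor}\label{cor:membership}
\OPN{} is in NP, and \RPN{} and \PN{} are in $\ptc$.
\end{cor}

\begin{proof}
A distribution of size at most $k$ and the multiplicities of a multiset $D$ as
above take polynomially many bits in $n(G)$ and $\log k$, and balances are
computable in polynomial time. The first problem asks whether some
distribution of size at most $k$ has a certificate for each target. The other
two ask whether every distribution of size $k$ has a certificate for $r$, or
for each target.
\end{proof}

The next lemma lets us decide which vertex moves first, though not where its
pebble goes.

\begin{lem}[First Move Lemma]\label{lem:first}
If $r$ is reachable under $p$, and $v\ne r$ satisfies $p(v)\ge2$, then $r$ is
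still reachable after some move out of $v$.
\end{lem}

\begin{proof}
Take a sequence reaching $r$. If it has no move out of $v$, put any such move
in front of it. Otherwise, shift its earliest move out of $v$ to the front.
The moves that are overtaken remain legal, since they take nothing from $v$
and no other vertex has fewer pebbles than before.
\end{proof}

\begin{lem}[Sliding Lemma]\label{lem:slide}
Suppose that $q(a)\le3$, that $q(v)\le1$ for all $v\ne a$, and that $r$ is
empty but reachable under $q$. Then there is an $ar$-path whose interior
vertices are all occupied under $q$.
\end{lem}

\begin{proof}
Take a sequence that stops when $r$ first receives a pebble. Its first move is
out of $a$. By induction, after each move the receiving vertex has at most two
pebbles and all other vertices have at most one. Hence the moves trace a walk
from $a$ to $r$. The walk stops as soon as it enters a vertex that is empty
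under $q$, so $r$ is the only such vertex on it. Choose an $ar$-path inside
this walk.
\end{proof}

\section{Complexity of Optimal Pebbling Number}

The problem \VC{} asks, given an $n$-vertex graph $G$ and an integer
$1\le h\le n$, whether some set of at most $h$ vertices meets every edge. It
is NP-complete \cite{K}. Requiring $G$ to be connected is harmless, since
adding a vertex adjacent to all others raises the minimum size of a cover by
one.

Let $L=2^\ell$ be the least power of two greater than $n^2$, and put
$k=L(n+h)$. Form $H$ from $G$ by replacing each edge with $k+1$ internally
disjoint paths of length $2\ell+2$, and attaching $k+1$ pendant paths of
length $\ell$ to each vertex of $G$.

\begin{lem}\label{lem:vc}
$G$ has a vertex cover of size at most $h$ if and only if $\piopt(H)\le k$.
\end{lem}

\begin{proof}
($\Longrightarrow$). Put $2L$ pebbles on each vertex of the cover and $L$ on
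each other vertex of $G$. Every vertex of $H$ is within distance $\ell$ of
$V(G)$ or within distance $\ell+1$ of the cover, so it is reachable.

($\Longleftarrow$). Let $p$ reach every vertex, with $|p|\le k$. We use the
standard weight
\[
w(v)=\sum_x p(x)\,2^{-d_H(x,v)}.
\]
No move increases this sum, so in any graph a reachable vertex has weight at
least $1$.

Each $v\in V(G)$ has a pendant path with no pebbles outside $v$. The tip of
that path has weight $w(v)/L$, so $w(v)\ge L$. Likewise, for each edge $uv$ of
$G$, one of the paths replacing it has an empty interior. Let $z$ be its
midpoint, and take a sequence that stops when $z$ first receives a pebble, say
from the side of $u$. This sequence remains legal if we delete the other edge
at $z$. After the deletion, every occupied vertex $x$ is at distance at least
$d_H(x,u)+\ell+1$ from $z$, so $w(u)\ge2L$. Therefore
$C=\{v\in V(G):w(v)\ge2L\}$ is a vertex cover.

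Any pebble is within distance $\ell$ of at most one vertex of $G$, so it
contributes at most $1+n/(2L)$ to the total weight of $V(G)$. Hence
\[
L(n+|C|)\le\sum_{v\in V(G)}w(v)\le k+\frac{kn}{2L}\le k+n^2<L(n+h+1),
\]
and $|C|\le h$.
\end{proof}

Since $L\le2n^2$, the construction takes polynomial time. With
Corollary~\ref{cor:membership}, this gives the result of the section.

\begin{thm}\label{thm:opn}
\OPN{} is NP-complete.
\end{thm}

\section{Complexity of Pebbling Number}

Let $\phi$ be a 3CNF formula with variables $x_1,\dots,x_n$, each declared
universal or existential, and with clauses $C_1,\dots,C_m$, viewed as nonempty
sets of literals. Call $\phi$ \emph{valid} if every assignment to the
universal variables extends to a satisfying assignment. Deciding validity is
$\ptc$-complete \cite{S,Wr}. We first restate validity in terms of paths and
matchings, and then in terms of pebbles.

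\subsection{The Underlying Graph}

\begin{defn}
Given a matching $M$, a path is \emph{$M$-free} if it contains at most one end
of each edge of $M$.
\end{defn}

We build a graph $G$ with a set $F$ of \emph{marked} edges. Begin with
vertices $s=z_0,z_1,\dots,z_{n+m}=t$, and join consecutive ones by the
following internally disjoint paths, called \emph{routes}.
\begin{enumerate}
\item For each $i\le n$ and each literal $\lambda\in\{x_i,\overline{x_i}\}$,
add the route
$P_\lambda=z_{i-1}\,u_{\lambda,0}\,u_{\lambda,1}\cdots u_{\lambda,m}\,z_i$.
If $x_i$ is universal, mark the first edge of this route.
\item For each $j\le m$ and each $\lambda\in C_j$, add the route
$z_{n+j-1}\,y_{\lambda,j}\,z_{n+j}$.
\end{enumerate}
Finally, for each $j$ and each $\lambda\in C_j$, add a marked \emph{conflict
edge} from $y_{\lambda,j}$ to $u_{\overline\lambda,j}$.

\begin{lem}\label{lem:formula}
$\phi$ is valid if and only if $G$ has an $M$-free $st$-path for every
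matching $M\subseteq F$.
\end{lem}

\begin{proof}
It is enough to consider maximal matchings in $F$. The components of $F$ are
the individual conflict edges and one two-edge path for each universal
variable. Thus the maximal matchings correspond to the assignments $f$ to the
universal variables: $M_f$ consists of all conflict edges, together with the
first edge of $P_\lambda$ for each literal $\lambda$ that $f$ makes false.

An $M_f$-free path uses no conflict edge. An $st$-path without conflict edges
is a choice of one route between each two consecutive $z_i$. Equivalently, it
is a choice of a true literal for each variable and of one literal from each
clause. Such a path is $M_f$-free exactly when the chosen assignment extends
$f$ and makes the literal chosen from each clause true. So an $M_f$-free
$st$-path exists exactly when $f$ extends to a satisfying assignment.
\end{proof}

\subsection{Construction of $H$}

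Subdivide each marked edge $e$ of $G$ once, and call the new vertex $e$ as
well. The resulting graph has vertex set $W=V(G)\cup F$; put $N=|W|$. To
obtain $H$, add a path
\[
r\;c\;a_1\;a_2\;a_3
\]
on five new vertices, join $c$ to every vertex of $V(G)$, and add the edges
$a_1s$ and $tr$. Put $A=\{a_1,a_2,a_3\}$ and $k=N+15$.

For a matching $M\subseteq F$, let $p_M$ be the distribution on $W$ with three
pebbles on each $e\in M$, none on the two ends of each $e\in M$, and one on
every other vertex of $W$. Note that $|p_M|=N$.

\begin{lem}[Matching Lemma]\label{lem:matching}
Let $p$ be a distribution of at least $N$ pebbles on $W$. Either some set of
at most four of these pebbles can put a pebble on $c$, or $p=p_M$ for a
matching $M\subseteq F$.
\end{lem}

\begin{proof}
Each of the following suffices to put a pebble on $c$:
\begin{itemize}
\item two pebbles on a vertex of $V(G)$;
\item four pebbles on some $e\in F$;
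\item two pebbles on some $e\in F$ and one on an end of $e$;
\item two pebbles on each of two members of $F$ with a common end.
\end{itemize}
If none of these occurs, then $M=\{e\in F:p(e)\ge2\}$ is a matching and
$p\le p_M$ at every vertex. Since $|p|\ge N=|p_M|$, we have $p=p_M$.
\end{proof}

\subsection{\RPN{} is $\ptc$-complete}

\begin{lem}\label{lem:reduction}
$G$ has an $M$-free $st$-path for every matching $M\subseteq F$ if and only if
$\pi(H,r)\le k$.
\end{lem}

\begin{proof}
($\Longrightarrow$). Suppose that a distribution $p$ of size $N+15$ does not
reach $r$. Then $p(r)=0$, and $c$ can never hold two pebbles. Any $N+5$
pebbles on $W$ can put two on $c$, by two applications of the matching lemma.
Hence $p(W)\le N+4$ and $p(c)\le1$, which leaves $p(A)\ge10$.

Moving the pebbles of $A$ toward $a_1$ collects
$\lfloor p(a_1)+p(a_2)/2+p(a_3)/4\rfloor$ pebbles there. Thus any eight
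pebbles on $A$ can put two on $a_1$, and so one on $c$. In particular, $A$ can
supply one pebble to $c$, and there must be no way to supply a second. It
follows that $p(c)=0$, that $p(A)\le15$, and that the pebbles on $W$ cannot
reach $c$. Therefore $p(W)\ge N$, and by the matching lemma $p$ agrees on $W$
with some $p_M$.

Take an $M$-free $st$-path in $G$, and let $P$ be its subdivision in $H$. The
empty vertices of $P$ are ends of distinct members of $M$, and no member of
$M$ lies on $P$. Fill each empty vertex of $P$ by a move from its member of
$M$. Now put two pebbles on $a_1$ and slide from $a_1$ through $P$ to $r$.
This is a contradiction.

($\Longleftarrow$). Let $M\subseteq F$ be a matching. Place $p_M$ on $W$ and
$15$ pebbles on $a_3$. This distribution has size $k$, so it reaches $r$.
Apply the first move lemma to $a_2$ or $a_3$ for as long as one of them has at
least two pebbles, and then apply it once to each $e\in M$. We obtain a
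distribution $q$ that still reaches $r$.

The moves out of $a_2$ and $a_3$ stay inside $A$. If pebbles on $a_1,a_2,a_3$
are given values $4,2,1$, these moves do not increase the total value, which
starts at $15$. So $q(a_1)\le3$. The move out of $e\in M$ leaves one pebble on
$e$, puts one on an end of $e$, and leaves the other end empty. Thus $q$ has
at most one pebble on every vertex other than $a_1$, and none on $c$ or $r$.

By the sliding lemma, $H$ has an $a_1r$-path that avoids $c$ and avoids one
end of each $e\in M$. Such a path begins with $a_1s$ and ends with $tr$. The
part between these edges is the subdivision of an $M$-free $st$-path in $G$.
\end{proof}

\begin{thm}\label{thm:rpn}
\RPN{} is $\ptc$-complete, even for instances $(H,r,k)$ in which $H$ has
diameter at most $5$ and $k=n(H)+10$.
\end{thm}

\begin{proof}
Membership is Corollary~\ref{cor:membership}. The graph $H$ is built from
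$\phi$ in polynomial time, and by Lemmas~\ref{lem:formula}
and~\ref{lem:reduction}, $\phi$ is valid if and only if $\pi(H,r)\le k$. We
have $n(H)=N+5$. The vertex $a_3$ is at distance $3$ from $c$, and all other
vertices are within distance $2$ of $c$, so the diameter is at most $5$.
\end{proof}

\subsection{\PN{} is $\ptc$-complete}

To remove the prescribed target we glue copies of $H$, as in \cite{MC}.

\begin{thm}\label{thm:pn}
\PN{} is $\ptc$-complete, even for graphs of diameter at most $8$.
\end{thm}

\begin{proof}
Membership is Corollary~\ref{cor:membership}. With $H$, $r$, and $k$ as above,
let $H^*$ consist of $16k$ copies of $H$ with their vertices $r$ identified.
This graph has polynomial size. Each of its vertices is within distance $4$ of
$r$, so its diameter is at most $8$. We claim that $\pi(H,r)\le k$ if and only
if $\pi(H^*)\le16k^2$.

($\Longrightarrow$). Given $16k^2$ pebbles on $H^*$, count those on $r$ as
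belonging to the first copy. Within each copy, form as many disjoint bundles
of $k$ pebbles as possible. At most $16k(k-1)$ pebbles are left over, so there
are at least $16$ bundles. Each bundle can put a pebble on $r$, and $16$
pebbles on $r$ reach any vertex.

($\Longleftarrow$). Suppose that some distribution of size $k$ on $H$ does not
reach $r$. It leaves $r$ empty, so repeating it in every copy gives $16k^2$
pebbles on $H^*$. The copies cannot interact until a pebble arrives at $r$,
and no copy can deliver one alone. Hence $\pi(H^*)>16k^2$.
\end{proof}

\section{Conclusions}

The $\ptc$-hardness of the pebbling number needs neither long paths nor large
piles. The distributions that decide our instances of \RPN{} have $15$ pebbles
on one vertex and at most three on every other. Since diameter two is
tractable \cite{HHH}, it is natural to ask for the least diameter at which
\PN{} becomes hard.

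Milans and Clark \cite{MC} also asked about the complexity of deciding whether
$\pi(G)=n(G)$. Alc\'on, Gutierrez, and Hurlbert \cite{AGH} expect this to be
decidable in polynomial time when the diameter is fixed.
Theorem~\ref{thm:rpn} shows that the nearby question of whether
$\pi(G,r)\le n(G)+10$ is $\ptc$-complete for bounded diameter, but it does not
settle their question.

\end{document}
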